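\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\conv}{\mathrm{convict}}
\newcommand{\acq}{\mathrm{acquit}}

\title{Unanimity after Deliberation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a jury that deliberates in public and convicts only by a unanimous vote. Each of its $n$ members privately knows both her evidence and her threshold of doubt. Full revelation in debate is known to be impossible in such a jury. We determine how accurate its verdict can nevertheless be. For every finite signal structure and every distribution over finitely many thresholds, a bounded number of rounds of cheap talk supports an equilibrium with sincere voting and error probability $\exp(-nC+O(\sqrt n\log n))$, where $C$ is the Chernoff information of one signal. A planner who sees all the evidence has the same exponent, so no voting rule, mediator, or system of transfers improves on it. One round is not enough: when thresholds are sufficiently diverse, all one-round equilibria have a strictly smaller exponent.
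\end{abstract}

\section{Introduction}

Criminal juries, and many other committees, may depart from the status quo only by unanimous consent. Feddersen and Pesendorfer (1998) show that this requirement is costly when members vote strategically. Under a qualified majority rule, mistakes vanish as the jury grows. Under unanimity, they do not.

Real juries talk before they vote, and Coughlan (2000) shows that a straw poll removes the problem if the jurors' preferences are close enough. This defense breaks down when jurors disagree about how much doubt is reasonable. Austen-Smith and Feddersen (2006) prove that, under unanimity, a round of debate can be fully revealing only if it is essentially common knowledge that all members want the same verdict. Van Weelden (2008) obtains a similar impossibility when members speak in turn.

These results exclude full revelation, but they do not say how much accuracy is lost. To our knowledge, the underlying question has remained open. Is unanimity still informationally inferior in a large jury whose members have diverse, privately known preferences and can deliberate in public?

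Our main finding is that it is not, when accuracy is measured by the exponential rate at which mistakes vanish. We consider $n$ jurors with conditionally independent signals and private thresholds of doubt. The thresholds take $J$ possible values, which may be arbitrarily far apart. A planner who observed all signals would err with probability $e^{-nC+o(n)}$, where $C$ is the Chernoff information of a signal. Theorem~\ref{thm:main} shows that $J+3$ rounds of public cheap talk, followed by a vote under the unanimity rule, attain the same exponent. Moreover, voting is sincere: after every history, each juror votes for a verdict she prefers given all that she knows.

The conclusion is different for a single round of debate, the protocol on which most of the literature concentrates. Theorem~\ref{thm:one} shows that, if the range of the thresholds exceeds the smallest gap between two signals (both measured in log-odds), then no one-round equilibrium approaches the exponent $C$. This holds for any finite message set and for asymmetric, mixed, and insincere equilibria. Every quota rule without vetoes does attain $C$ in one round. For example, suppose that signals are binary and correct with probability $0.6$, and that each juror requires either $50$ or $90$ percent confidence to convict. Then unanimity has a strictly smaller exponent than majority rule after one round, and the same exponent after five.

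The difficulty in proving Theorem~\ref{thm:main} is that verdicts cannot serve as rewards or punishments. Sincere jurors will neither convict on weak evidence nor acquit on overwhelming evidence. What remains available is the decision to stop talking. Stopping early creates wrongful convictions if the evidence so far points to guilt, and wrongful acquittals if it points to innocence. Because a completed debate almost never errs, very small probabilities of stopping dominate each speaker's incentives. We first induce jurors to announce their thresholds. We then hear them in like-minded groups, with stopping probabilities chosen so that each group faces an approximate scoring rule suited to its own threshold.

This paper belongs to the literature on deliberation before voting. Gerardi and Yariv (2007) show that communication makes all veto-free rules equivalent. Their equilibria have everyone cast the same vote, so that nobody is pivotal, and their equivalence does not extend to unanimity. Austen-Smith and Feddersen (2005) compare unanimity and majority after one round of debate in a small committee. Hummel (2012) obtains asymptotically correct verdicts in large, diverse juries through communication among like-minded jurors. Thordal-Le Quement and Yokeeswaran (2015) show that plenary and subgroup deliberation can each improve on private voting under unanimity. We keep all communication public and all preferences private, and we identify the optimal rate. That several rounds of talk and public lotteries can achieve more than one round is familiar from Aumann and Hart (2003) and Krishna and Morgan (2004).

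The paper is also related to work on eliciting information from biased agents when one can commit to a decision rule. Wolinsky (2002), Chwe (2010), and Kattwinkel and Winter (2024) obtain truthful reports by distorting the decision at selected tallies. Abreu and Matsushima (1992) and Gerardi, McLean, and Postlewaite (2009) create incentives through small-probability events. Chen (2025) expresses a sender's pivotal incentives in terms of the total tally, and lets a mediator offset them by placing a vanishing weight on a second cutoff near a typical tally. We use these devices. In our setting, however, each distortion must itself be the outcome of an equilibrium with public messages and sincere votes. Constructing these equilibria is the main work of the paper.

\section{Model}

\subsection{Model Setting}

A jury of $n$ members must convict or acquit a defendant who is innocent ($\omega=0$) or guilty ($\omega=1$). The prior log-odds of guilt are $L_0\in\mathbb R$. We write $\PP_\omega$ for probabilities conditional on the state.

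Juror $i$ observes a signal $s_i$ in a finite set $S$ with $|S|\ge2$. Given $\omega$, signals are i.i.d.\ with a full-support distribution $p_\omega$. We label each signal by its log-likelihood ratio, so that $p_1(s)=e^sp_0(s)$ and $s_{\min}<0<s_{\max}$. Let $\sigma=\max_{s\in S}|s|$.

Juror $i$ also privately knows her \emph{threshold} $\tau_i$. Thresholds are i.i.d., independent of the state and the signals, with a full-support distribution $f$ on a set $T\subset\mathbb R$ of $J$ elements. A juror with threshold $\tau$ loses $e^\tau$ if an innocent defendant is convicted, loses $1$ if a guilty one is acquitted, and loses nothing otherwise. She therefore prefers conviction when her log-odds of guilt exceed $\tau$.

The \emph{inclination} of type $t=(s,\tau)$ is $y=s-\tau$. Her expected loss is proportional to
\begin{equation}\label{eq:loss}
\PP_0(\conv)+e^{y}e^{L_0}\,\PP_1(\acq),
\end{equation}
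where the probabilities are determined by her plan of action and the others' strategies. Types with the same inclination thus rank all plans in the same way.

\subsection{Strategy and Equilibrium}

Deliberation lasts a fixed number of rounds. In each round, all jurors simultaneously send public messages from a finite set $M$, after which a public lottery, uniform on $[0,1]$, is drawn.\footnote{If messages may include real numbers, two jurors can generate the lottery by announcing independent uniform numbers, which are added modulo one (Aumann and Maschler, 1995).} The jurors then vote simultaneously. The defendant is convicted if and only if all vote to convict.

\begin{definition}
A perfect Bayesian equilibrium is \textbf{sincere} if, at every information set of the voting stage, the juror votes for a verdict that she weakly prefers given her type and the public history.
\end{definition}

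Sincerity rules out, for example, a jury that acquits against everyone's wishes because each member expects someone else to veto. Our positive result uses sincere equilibria. Our negative result covers all Bayes--Nash equilibria.

\subsection{The Full-Information Benchmark}

The \emph{error} of a decision procedure is $\PP_0(\conv)+\PP_1(\acq)$. Define
\[
\Lambda(\mu)=\log\sum_sp_0(s)e^{\mu s},\qquad p_\mu(s)=p_0(s)e^{\mu s-\Lambda(\mu)}.
\]
The function $\Lambda$ is strictly convex and vanishes at $0$ and $1$, and $\Lambda'(\mu)$ is the mean of $p_\mu$. Let $\lambda\in(0,1)$ be its minimizer. The \emph{Chernoff information} is $C=-\Lambda(\lambda)$. With $D_0=-\Lambda'(0)$ and $D_1=\Lambda'(1)$, convexity gives
\begin{equation}\label{eq:CD}
C\le\lambda D_0\qquad\text{and}\qquad C\le(1-\lambda)D_1.
\end{equation}

The best test based on all $n$ signals has error $e^{-nC+o(n)}$ (Chernoff, 1952). More precisely, convicting when $\sum_is_i\ge0$ has error at most $e^{-nC}$, and every procedure has error at least $e^{-nC-\sigma\sqrt n}$ (Lemma~\ref{lem:test} in the appendix).

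\section{With One Round of Deliberation}

We say that the jury is \emph{diverse} if
\begin{equation}\label{eq:diverse}
\tau_{\max}-\tau_{\min}>\min\{s'-s: s,s'\in S,\ s<s'\}.
\end{equation}
In a diverse jury, one juror may be more inclined to convict than another despite having weaker evidence of guilt. With binary signals, \eqref{eq:diverse} is the level of conflict at which advisory votes become uninformative in Levit and Malenko (2011) and Battaglini (2017).

\begin{theorem}\label{thm:one}
Suppose that the jury is diverse. There exists $\delta>0$ such that, for all large $n$ and every finite message set, every Bayes--Nash equilibrium of the game with one round of deliberation has error at least $e^{-n(C-\delta)}$.
\end{theorem}

The proof examines the composition of the jury conditional on a wrongful conviction. Since any juror can veto, conviction cannot occur when the public record strongly favors innocence. If the exponent were $C$, this would force the distribution of types at wrongful convictions to be close to $p_\lambda\times f$. Type $(s,\tau)$ would then be overrepresented by the factor $e^{\lambda s+C}$, which depends only on her evidence. Incentive compatibility, however, requires this factor to be weakly increasing in her inclination. In a diverse jury the two orders conflict.

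\begin{remark}\label{rem:quota}
The loss is due to the veto. If conviction instead requires $q$ votes, where $2\le q\le n-1$, then one round with $|M|\ge|S|$ supports an equilibrium, not necessarily sincere, with error $O(n^2e^{-nC})$. The appendix gives the short argument.
\end{remark}

\section{With Several Rounds of Deliberation}

\begin{theorem}\label{thm:main}
Suppose that there are $J+3$ rounds of deliberation and $|M|\ge\max\{|S|,J\}$. There exists a constant $c$ such that, for all large $n$, the game has a sincere equilibrium with error at most
\[
\exp\bigl(-nC+c\sqrt n\log n\bigr).
\]
\end{theorem}

Private preferences, strategic communication, and the veto together thus cost no more than discarding $O(\sqrt n\log n)$ of the $n$ signals. In particular, except with probability at most $e^{-nC+o(n)}$, the verdict is the one that every juror would choose if she saw all the evidence. The equilibrium is not fully revealing, because some jurors are never asked for their signals.

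The rest of this section constructs the equilibrium, starting from the end of the debate. Throughout, $n$ is large, and constants depend only on $(L_0,p_0,p_1,f)$. We set
\[
B=\sqrt n\log n\qquad\text{and}\qquad\eta=e^{-4B}.
\]

\subsection{The Protocol}

We set aside a \emph{calibration reserve} of $d=O(1)$ jurors and a \emph{closing reserve} of $m=O(B)$ jurors. The other $N=n-d-m$ jurors are \emph{regular}. In the first round, regular jurors announce their thresholds. This divides them into groups $1,\dots,J$ of sizes $b_1,\dots,b_J$. Afterwards, each juror is asked at most one question:
\begin{itemize}
\item A regular juror may be asked for her signal.
\item The members of the calibration reserve may be asked whether their type is $(s_{\min},\tau_{\max})$, or else whether it is $(s_{\max},\tau_{\min})$.
\item The members of the closing reserve may be asked whether they object to conviction.
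\end{itemize}

Answers are encoded by a partition of $M$, and a juror randomizes uniformly within the relevant cell. Jurors who are not asked randomize uniformly over $M$ and are ignored. Every message history therefore has positive probability, and all beliefs follow from Bayes' rule. After a deviation of her own, a juror sends any optimal messages. This does not affect the others' incentives.

Let $\ell_i\in[-\sigma,\sigma]$ be the log-likelihood ratio of juror $i$'s messages so far, computed under the prescribed strategies. Announcing a threshold leaves $\ell_i=0$. Types remain independent given the state and the public history. Hence the public log-odds are $L=L_0+\sum_i\ell_i$, and juror $i$'s log-odds are $L-\ell_i+s_i$, whether or not she has deviated.

\subsection{Ending the Debate}

The debate ends with a \emph{prescribed verdict}, which is a function of the public history. Nobody is asked anything in any remaining rounds. Jurors vote sincerely and break ties in favor of the prescribed verdict.

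There are two ways to end. Let $K=\max_{\tau\in T}|\tau|+2\sigma+1$. If $|L|\ge K$, the jury can \emph{stop}, prescribing conviction if $L>0$ and acquittal if $L<0$. Every type strictly prefers this verdict. If $|L|\le2B$, the jury can hold a \emph{closing poll}. Call type $(s_{\min},\tau_{\max})$ a \emph{skeptic}. The poll uses a mixed strategy of the kind found in Feddersen and Pesendorfer (1998).

\begin{lemma}[closing poll]\label{lem:close}
One can choose $m=O(B)$ so that, whenever $|L|\le2B$, there are $x\in(0,1]$ and an integer $\kappa\ge1$ with the following properties. Suppose that each skeptic in the closing reserve objects with probability $x$, no other type objects, and conviction is prescribed if and only if there are at most $\kappa$ objections. Then:
\begin{enumerate}
\item If conviction is prescribed, every juror who has followed the protocol weakly prefers it. If acquittal is prescribed, every objector who has followed the protocol weakly prefers it.
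\item The prescribed answers are optimal.
\item Conditional on the history before the poll, $\PP_0(\conv)+e^L\PP_1(\acq)\le\eta$.
\end{enumerate}
\end{lemma}

Part 1 implies that sincere voting is optimal, even for a juror who has deviated. If conviction is prescribed, all the others vote for it with probability one. Her vote is then decisive, and being decisive conveys no information. If acquittal is prescribed, at least one other juror vetoes, since a closing poll acquits only after two or more objections. Her vote is then irrelevant.

\subsection{Continuations and Incentives}

For $j\in\{1,\dots,J+1\}$, a \emph{stage-$j$ continuation at $L$} is a plan for the rest of the debate, starting from public log-odds $L$, with two properties. First, it uses at most one round for each of the groups $j,\dots,J$ and the two reserves, asks nobody else, and ends in a stop or a closing poll. Second, every juror who is asked, and has not deviated before, finds her prescribed answer optimal. A public lottery over continuations is again a continuation.

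We describe a continuation by
\[
\alpha=\PP_0(\conv),\qquad\beta=e^L\,\PP_1(\acq),
\]
with probabilities conditional on the current history. We call $\alpha+\beta$ its \emph{risk}, and we let $r$ denote the part of the risk that is incurred through closing polls. Stopping gives $(\alpha,\beta)=(1,0)$ if $L\ge K$ and $(0,e^L)$ if $L\le-K$.

Suppose that $b$ jurors are asked the same question, and each gives answer $z$ with probability $\pi_\omega(z)$ in state $\omega$. Let $k=(k_z)_z$ be the tally of answers and $L_k$ the resulting log-odds. Suppose that tally $k$ is followed by a continuation with values $(\alpha_k,\beta_k,r_k)$. Since $e^L\PP_1(k)=e^{L_k}\PP_0(k)$, the values before the question are
\[
(\alpha,\beta,r)=\sum_k\PP_0(k)\,(\alpha_k,\beta_k,r_k).
\]
By symmetry among the speakers, tally $k$ has probability $\PP_\omega(k)k_z/(b\pi_\omega(z))$ given that a particular speaker answers $z$. If she answers $z$ and never vetoes, her loss is therefore proportional to $W_0(z)+e^yW_1(z)$, where
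\begin{equation}\label{eq:W}
W_0(z)=\sum_k\PP_0(k)\,\alpha_k\frac{k_z}{b\pi_0(z)},\qquad
W_1(z)=\sum_k\PP_0(k)\,\beta_k\frac{k_z}{b\pi_1(z)}.
\end{equation}

She could also lie and later veto. A veto can help her only after a closing poll, so it saves at most $r/\pi_0(z)$. This yields the criterion that we use throughout:
\begin{quote}
\textbf{(IC)} A prescribed answer is optimal if it makes $W_0+e^yW_1$ smaller than every other answer does by at least $r/\min_z\pi_0(z)$.
\end{quote}

Exchanging the two states and the two verdicts replaces $(s,\tau,L,\lambda)$ by $(-s,-\tau,-L,1-\lambda)$ and $(\alpha,\beta,r)$ by $e^{-L}(\beta,\alpha,r)$. This exchange preserves the rule for stopping and formula \eqref{eq:W}, and it changes the margin required in (IC) only by a constant factor. Each construction below therefore has a \emph{mirror image}, although the voting rule itself is asymmetric.

At moderate beliefs, the reserves can control the two kinds of mistake separately.

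\begin{lemma}[calibration]\label{lem:cal}
For every $H>0$, there are an integer $d$ and an open triangle $V\subset\mathbb R_+^2$ with the following properties. The triangle contains $(a,ae^\tau)$ for every $\tau\in T$ and all small $a>0$. For every compact $V'\subset V$, all large $n$, and all $|L|\le H$, each $(\alpha,\beta)\in V'$ is attained exactly by a stage-$(J+1)$ continuation at $L$ with $r\le\eta$.
\end{lemma}

\subsection{Eliciting Signals}

The next lemma identifies loss functions that make a group truthful.

\begin{lemma}[scoring]\label{lem:score}
There exists $\delta_0>0$ with the following property. Let $\mu\in[0,1]$, $\Delta>0$, and $\tau\in T$. Suppose that, up to additive constants and errors of at most $\delta_0\Delta$,
\begin{equation}\label{eq:score}
W_0(z)=\Delta\int_0^ze^{\mu v}\,dv,\qquad
W_1(z)=-\Delta e^\tau\int_0^ze^{(\mu-1)v}\,dv\qquad(z\in S).
\end{equation}
Then, for every type $(s,\tau)$, the answer $z=s$ beats every other answer by at least $\delta_0\Delta$.
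\end{lemma}

\begin{proof}
Without the errors, answering $z$ instead of $s$ raises $W_0+e^{s-\tau}W_1$ by
\[
\Delta\int_s^ze^{\mu v}(1-e^{s-v})\,dv.
\]
The integral is positive for $z\ne s$ and continuous in $\mu$, so it has a positive lower bound. The errors change the comparison by $O(\delta_0\Delta)$.
\end{proof}

\begin{proposition}\label{prop:groups}
For all large $n$ and all group sizes with $\sum_jb_j=N$, there is a stage-$1$ continuation at $L_0$ with risk at most
\[
\bar\rho=\exp(\lambda L_0-NC+3JB).
\]
\end{proposition}

The proof, given in the appendix, proceeds backward through the groups. Suppose first that the current group is large enough to move beliefs to either side of $[-K,K]$. We then stop with small probabilities at two tallies, one on each side. These two stops generate the two functions in \eqref{eq:score}.

Suppose instead that the evidence for innocence is too strong for the current group to overturn, even if the defendant is guilty. At the relevant tallies, stopping then means acquittal. It can shape $W_1$, but it cannot generate $W_0$. For that purpose we use a \emph{reversal}: a continuation in which later groups may bring beliefs back to a moderate level, where the reserves convict with a comparatively high probability of error. Reversals require truthful reports as well, so we construct them in the same induction. Strong evidence of guilt is handled by the mirror image.

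\subsection{Eliciting Thresholds}

It remains to make the first-round announcements truthful. Two types with different thresholds may have the same inclination, and by \eqref{eq:loss} they must then be exactly indifferent between each other's plans. Lemma~\ref{lem:cal} provides the exact control that this requires.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=n\bar\rho$. After the announcements, with probability $1-N\varepsilon$, the jury plays the continuation of Proposition~\ref{prop:groups}, which we call the \emph{main branch}. With probability $\varepsilon$ for each regular juror $i$, it instead \emph{examines} $i$: she alone is asked for her signal, and a continuation from Lemma~\ref{lem:cal} follows. (The appendix chooses $H\ge|L_0|+\sigma$.)

Fix $i$. Let $w_0(t)$ and $w_1(t)$ be the values of $\PP_0(\conv)$ and $e^{L_0}\PP_1(\acq)$ in the main branch when $i$ has type $t$ and everyone follows the protocol. These values average over the others' thresholds. Both are $O(\bar\rho)$, because each type has positive probability in both states. For a small constant $a>0$ and a type $t$ with inclination $y$, define
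\begin{equation}\label{eq:exam}
v_0(t)=ae^{y/2}-\frac{1-N\varepsilon}{\varepsilon}w_0(t),\qquad
v_1(t)=ae^{-y/2}-\frac{1-N\varepsilon}{\varepsilon}w_1(t).
\end{equation}
The subtracted terms are $O(1/n)$. If $i$ is examined and her two announcements form the type $t=(s,\tau)$, the jury plays a continuation at $L_0+s$ with $r\le\eta$ and
\[
(\alpha,\beta)=\bigl(v_0(t),e^sv_1(t)\bigr)=ae^{y/2}(1,e^\tau)+O(1/n).
\]
It exists by Lemma~\ref{lem:cal}, and it does not depend on the others' announcements.

Consider juror $i$ with inclination $y$. Her announcement has no effect when another juror is examined, so we omit those events from her loss \eqref{eq:loss}. By \eqref{eq:exam}, following the protocol gives her the loss $2\varepsilon ae^{y/2}$.

A deviation specifies a threshold $\hat\tau$ to announce, a signal $\hat s$ to report if examined, her play in the main branch, and her votes. She gains nothing by making $\hat s$ depend on the others' announcements, which affect neither her beliefs about the state nor her examination. Let $\hat t=(\hat s,\hat\tau)$ have inclination $\hat y$. There are two cases.

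If $\hat y\ne y$, her loss from the examination alone is at least
\[
\varepsilon\bigl(v_0(\hat t)+e^yv_1(\hat t)-\eta\bigr)
=\varepsilon\bigl(a(e^{\hat y/2}+e^{y-\hat y/2})-o(1)\bigr).
\]
Since $e^{\hat y/2}+e^{y-\hat y/2}>2e^{y/2}$ and there are finitely many types, this exceeds $2\varepsilon ae^{y/2}$ for large $n$.

If $\hat y=y$, she ranks plans exactly as type $\hat t$ does. After announcing $\hat\tau$, that type finds it optimal to follow the protocol in the main branch, and to vote as prescribed after reporting $\hat s$ in an examination. Her loss is therefore again at least $2\varepsilon ae^{y/2}$.

Announcing the true threshold is thus optimal. An examined juror who has done so also reports her true signal. A false one gives $\hat y\ne y$, and the comparison in the first case applies conditional on the examination. All other answers are optimal by the definition of a continuation, and sincere voting is optimal by Lemma~\ref{lem:close}. We have a sincere equilibrium.

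The main branch uses at most $1+J+2$ rounds, and an examination uses at most $4\le J+3$. The error is $O(\bar\rho+N\varepsilon)=O(n^2\bar\rho)$. Since $N=n-O(B)$, it is at most $\exp(-nC+O(B))$.
\end{proof}

\section{Concluding Remarks}

Whether unanimity is informationally inferior in a large, diverse jury depends on how long the jury may talk. After one round, its best error exponent is strictly below that of every veto-free quota rule. After a bounded number of rounds, it matches a fully informed planner, and nobody needs to vote against her own judgment.

Theorem~\ref{thm:main} concerns the best equilibrium of a large jury. It does not say that all equilibria are accurate, and its protocol depends on the distribution of types. We have not determined the least sufficient number of rounds, or whether the term $\sqrt n\log n$ is necessary. The proof also uses the finiteness of the type set. The case in which some jurors demand near certainty, as in Gerardi (2000), requires a different way of ending the debate.

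\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica}, 60:993--1008, 1992.
\item R. J. Aumann and S. Hart. Long cheap talk. \emph{Econometrica}, 71:1619--1660, 2003.
\item R. J. Aumann and M. Maschler, with R. E. Stearns. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.
\item D. Austen-Smith and T. Feddersen. Deliberation and voting rules. In \emph{Social Choice and Strategic Decisions}. Springer, 2005.
\item D. Austen-Smith and T. Feddersen. Deliberation, preference uncertainty, and voting rules. \emph{American Political Science Review}, 100:209--217, 2006.
\item M. Battaglini. Public protests and policy making. \emph{Quarterly Journal of Economics}, 132:485--549, 2017.
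\item K. Chen. Communication as voting. arXiv:2505.14639, 2025.
\item H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics}, 23:493--507, 1952.
\item M. S.-Y. Chwe. Anonymous procedures for Condorcet's model: Robustness, nonmonotonicity, and optimality. \emph{Quarterly Journal of Political Science}, 5:45--70, 2010.
\item P. J. Coughlan. In defense of unanimous jury verdicts: Mistrials, communication, and strategic voting. \emph{American Political Science Review}, 94:375--393, 2000.
\item T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\item T. Feddersen and W. Pesendorfer. Convicting the innocent: The inferiority of unanimous jury verdicts under strategic voting. \emph{American Political Science Review}, 92:23--35, 1998.
\item D. Gerardi. Jury verdicts and preference diversity. \emph{American Political Science Review}, 94:395--406, 2000.
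\item D. Gerardi, R. McLean, and A. Postlewaite. Aggregation of expert opinions. \emph{Games and Economic Behavior}, 65:339--371, 2009.
\item D. Gerardi and L. Yariv. Deliberative voting. \emph{Journal of Economic Theory}, 134:317--338, 2007.
\item P. Hummel. Deliberation in large juries with diverse preferences. \emph{Public Choice}, 150:595--608, 2012.
\item D. Kattwinkel and A. Winter. Optimal decision mechanisms for committees: Acquitting the guilty. arXiv:2407.07293, 2024.
\item V. Krishna and J. Morgan. The art of conversation: Eliciting information from experts through multi-stage communication. \emph{Journal of Economic Theory}, 117:147--179, 2004.
\item D. Levit and N. Malenko. Nonbinding voting for shareholder proposals. \emph{Journal of Finance}, 66:1579--1614, 2011.
\item M. Thordal-Le Quement and V. Yokeeswaran. Subgroup deliberation and voting. \emph{Social Choice and Welfare}, 45:155--186, 2015.
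\item R. Van Weelden. Deliberation rules and voting. \emph{Quarterly Journal of Political Science}, 3:83--88, 2008.
\item A. Wolinsky. Eliciting information from multiple experts. \emph{Games and Economic Behavior}, 41:141--160, 2002.
\end{list}}

\appendix
\section{Omitted Proofs}

\subsection{Preliminaries}

We first record a standard testing bound.

\begin{lemma}\label{lem:test}
Consider $n$ conditionally independent observations with log-likelihood ratios $X_i\in[-\sigma,\sigma]$, and let $\Lambda_i(\mu)=\log\EE_0e^{\mu X_i}$. Every test based on them, randomized or not, has error at least
\[
\exp\Bigl(\min_{\mu\in[0,1]}\sum_i\Lambda_i(\mu)-\sigma\sqrt n\Bigr).
\]
\end{lemma}

\begin{proof}
Let $X=\sum_iX_i$. The convex function $\sum_i\Lambda_i$ vanishes at $0$ and $1$, so it has an interior minimizer $\mu$. Under the measure tilted by $e^{\mu X}$, the variable $X$ has mean zero and variance at most $n\sigma^2$. The error is at least
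\[
\EE_0\min\{1,e^X\}\ge e^{\sum_i\Lambda_i(\mu)}\,\EE_\mu e^{-|X|}\ge e^{\sum_i\Lambda_i(\mu)-\sigma\sqrt n},
\]
where the last step uses Jensen's inequality.
\end{proof}

We also use two facts about tallies of $b\le n$ signals. Distances are in the maximum norm, and $\PP_\mu$ denotes sampling from $p_\mu$.

\begin{itemize}
\item[(F1)] If $\mu\in[0,1]$ and the tally $k$ is within a constant distance of $bp_\mu$, then $1/\PP_\mu(k)=O(n^{|S|})$. Indeed, $\PP_\mu(k)\ge(b+1)^{-|S|}e^{-b\KL(k/b\,\|\,p_\mu)}$ (Cover and Thomas, 2006, Theorem 11.1.4), and the exponent is bounded.
\item[(F2)] Let $\mathcal N_\omega$ be the set of tallies within distance $2$ of $bp_\omega$. For large $b$, its convex hull contains every vector that has sum $b$ and lies within distance $1$ of $bp_\omega$. Indeed, a vector with integer sum is an average of vectors with the same sum that round each coordinate up or down.
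\end{itemize}

\subsection{Proof of Theorem~\ref{thm:one}}

Suppose that the theorem fails. Then, along a sequence $n\to\infty$, there are equilibria with error at most $e^{-nC+o(n)}$. Let $\alpha=\PP_0(\conv)$ and $X=\sum_is_i$. Let $h$ consist of the messages and the lottery.

\medskip\noindent\textbf{Step 1: $\alpha=e^{-nC+o(n)}$.}
Both $\KL(p_\mu\|p_0)$ and $\KL(p_\mu\|p_1)$ equal $C$ at $\mu=\lambda$, and the second is strictly decreasing on $[0,1]$. Fix $\mu\in(\lambda,1)$. Let $F$ be the event that the tally of signals equals a given rounding of $np_\mu$. Then
\[
\PP_\omega(F)=e^{-n\KL(p_\mu\|p_\omega)+o(n)},
\]
so $\PP_1(\conv\mid F)\to1$. Since $X$ is constant on $F$, play has the same conditional law given $F$ in both states. Hence $\alpha\ge\PP_0(F)/2$ for large $n$. Letting $\mu\downarrow\lambda$ proves the claim.

From now on, let $\nu=\PP_0(\,\cdot\mid\conv)$.

\medskip\noindent\textbf{Step 2: messages almost reveal signals.}
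Let $\zeta_i^\omega(h)$ be the probability that $i$ vetoes, given $h$ and $\omega$. Given $h$, the likelihood ratio of her type is $e^{s_i-\ell_i}$, so $\zeta_i^0\le e^{2\sigma}\zeta_i^1$.

Consider the test that declares guilt when $\sum_i\zeta_i^1(h)\le\zeta$, where $\zeta=e^{-2\sigma}/2$. When it declares guilt, $\PP_0(\conv\mid h)\ge1/2$. Otherwise, conditional independence gives $\PP_1(\acq\mid h)\ge1-e^{-\zeta}$. This test uses only $h$, and its error is at most a constant times the equilibrium error.

Let $\Lambda_i(\mu)=\log\EE_0e^{\mu\ell_i}$. By Lemma~\ref{lem:test}, some $\mu_n\in[0,1]$ satisfies $\sum_i\Lambda_i(\mu_n)\le-nC+o(n)$. Since $e^{\ell_i}=\EE_0[e^{s_i}\mid h]$, Jensen's inequality gives $\Lambda_i(\mu_n)\ge\Lambda(\mu_n)\ge-C$. It follows that $\mu_n\to\lambda$. The functions $v\mapsto v^{\mu_n}$ are then uniformly strongly concave on $[e^{-\sigma},e^\sigma]$, so
\[
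\sum_i\EE_0(s_i-\ell_i)^2=O\Bigl(\sum_i\bigl[\Lambda_i(\mu_n)-\Lambda(\mu_n)\bigr]\Bigr)=o(n).
\]
Thus $Y=\sum_i|s_i-\ell_i|$ satisfies $\EE_0Y=o(n)$.

The summands of $Y$ are bounded, nonnegative, and independent under $\PP_0$. Hence $\log\EE_0e^{\theta Y}=o(n)$ for each fixed $\theta>0$. By Step 1,
\[
\theta\,\EE_\nu Y\le\log\EE_\nu e^{\theta Y}\le\log\EE_0e^{\theta Y}+\log(1/\alpha)=nC+o(n).
\]
As $\theta$ is arbitrary, $\EE_\nu Y=o(n)$.

\medskip\noindent\textbf{Step 3: the veto constraint.}
Juror 1 could keep her messages unchanged and veto on any given set $G$ of public histories. This is unprofitable only if
\[
e^{L_0}\PP_1(G,\conv)\ge e^{\tau_{\min}}\PP_0(G,\conv).
\]
Since $d\PP_1/d\PP_0=e^X$, we obtain $\EE_\nu[e^X\mid h]\ge e^{\tau_{\min}-L_0}$, $\nu$-almost surely. Given $h$, conviction is an intersection of independent events, one for each juror. Types are therefore independent under $\nu(\cdot\mid h)$, and
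\[
\tau_{\min}-L_0\le\sum_i\log\EE_\nu[e^{s_i}\mid h]\le\sum_i\ell_i+O\bigl(\EE_\nu[Y\mid h]\bigr).
\]
Because $X\ge\sum_i\ell_i-Y$, Step 2 yields $\EE_\nu X\ge-o(n)$.

\medskip\noindent\textbf{Step 4: types at wrongful convictions.}
Let $Q=(p_\lambda\times f)^n$, which has density $e^{\lambda X+nC}$ with respect to the state-$0$ law of the types. Restricting $\nu$ to type profiles, Steps 1 and 3 give
\[
\KL(\nu\|Q)\le\log(1/\alpha)-\lambda\EE_\nu X-nC\le o(n).
\]
Let $\nu_i$ be the law of $i$'s type under $\nu$, and let $\bar\nu=\frac1n\sum_i\nu_i$. Relative entropy with respect to a product measure is superadditive, and it is convex. Hence $n\KL(\bar\nu\|p_\lambda\times f)\le\KL(\nu\|Q)$, and so
\begin{equation}\label{eq:tilt}
\frac{\bar\nu(s,\tau)}{p_0(s)f(\tau)}\longrightarrow e^{\lambda s+C}.
\end{equation}

\medskip\noindent\textbf{Step 5: incentives.}
Let $a_\omega(t)$ be the probability of conviction in state $\omega$ when juror $i$ has type $t$. Take types $t,t'$ with inclinations $y>y'$. Neither wants to imitate the other, so \eqref{eq:loss} gives
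\[
e^{-y}\bigl[a_0(t)-a_0(t')\bigr]\le e^{L_0}\bigl[a_1(t)-a_1(t')\bigr]\le e^{-y'}\bigl[a_0(t)-a_0(t')\bigr].
\]
Hence $a_0(t)\ge a_0(t')$. Now $\nu_i(t)/(p_0(s)f(\tau))=a_0(t)/\alpha$. Averaging over $i$ shows that the left-hand side of \eqref{eq:tilt} is at least as large at $t$ as at $t'$.

By \eqref{eq:diverse}, we can take $t=(s,\tau_{\min})$ and $t'=(s',\tau_{\max})$ with $s<s'$ and $y>y'$. This contradicts \eqref{eq:tilt}. \qed

\subsection{Proof of Remark~\ref{rem:quota}}

All jurors report their signals and then vote for a prescribed verdict. As in Gerardi and Yariv (2007), no vote is pivotal. Start from the rule that convicts when the reports have a nonnegative sum. Let $A=n^2e^{-nC}$. Given $k^0\in\mathcal N_0$ and $k^1\in\mathcal N_1$, with $b=n$, reverse the verdict at $k^\omega$ with probability $A/\PP_\omega(k^\omega)$. This is feasible by (F1).

Let $e_\omega(s)$ be the probability of a wrong verdict in state $\omega$ when a given juror reports $s$, and let $\bar e_\omega$ be its mean under $p_\omega$. The counting behind \eqref{eq:W} gives
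\[
\frac{np_\omega(s)}{A}\bigl(e_\omega(s)-\bar e_\omega\bigr)=k^\omega_s-np_\omega(s)+o(1).
\]
For each $\omega$, the left-hand side sums to zero over $s$. By (F2), the convex hull of the vectors $(k^0-np_0,k^1-np_1)$ contains the unit ball of the subspace defined by these two constraints. Hence some lottery over pairs $(k^0,k^1)$, drawn after the reports, makes both $e_0$ and $e_1$ constant. Every type is then willing to report truthfully, and the error is $O(A)$. \qed

\subsection{Proof of Lemma~\ref{lem:close}}

The skeptic has inclination $y_*=s_{\min}-\tau_{\max}$. Every other type has inclination at least $y_*+g$, for some $g>0$. A juror is a skeptic with probability $q_\omega=f(\tau_{\max})p_\omega(s_{\min})$, and $q_1=e^{s_{\min}}q_0<q_0$. An objection has log-likelihood ratio $s_{\min}$, and its absence has log-likelihood ratio
\[
u(x)=\log\frac{1-xq_1}{1-xq_0}>0,
\]
which is strictly increasing in $x$. Fix $x_0\in(0,1)$ with $u(1)-u(x_0)\le g$.

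\medskip\noindent\textbf{Choice of the poll and part 3.}
For $x\in[x_0,1]$, define the real number $\kappa(x)$ by
\begin{equation}\label{eq:indiff}
L+\kappa(x)s_{\min}+(m-1-\kappa(x))u(x)+y_*=0.
\end{equation}
Let $\gamma(x)=u(x)/(u(x)-s_{\min})$, which is strictly increasing. The mean log-likelihood ratio of an answer is positive in state $1$ and negative in state $0$. Hence $xq_1<\gamma(x)<xq_0$, with gaps bounded away from zero on $[x_0,1]$.

Take $m=\lceil c_1B\rceil$. Then $\kappa(x)/m=\gamma(x)+O(1/c_1)$, uniformly over $|L|\le2B$. For a large constant $c_1$, we thus have $\kappa(x_0)\ge1$ and $\kappa(1)\ge\kappa(x_0)+1$. By continuity, some $x\in[x_0,1]$ makes $\kappa=\kappa(x)$ a positive integer. Moreover, $\kappa/m$ lies between $xq_1$ and $xq_0$, at a distance from both that is bounded below independently of large $c_1$. By Hoeffding's inequality, each error probability is at most $e^{-c'm}$, with $c'>0$ independent of $c_1$. For large $c_1$, we get $(1+e^{2B})e^{-c'm}\le\eta$.

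\medskip\noindent\textbf{Part 1.}
Consider a member of the closing reserve with inclination $y$, and suppose that $o$ other members object. By \eqref{eq:indiff}, her log-odds minus her threshold equal
\begin{equation}\label{eq:net}
(y-y_*)+(\kappa-o)(u(x)-s_{\min}).
\end{equation}
If conviction is prescribed, then $o\le\kappa$, and \eqref{eq:net} is nonnegative. If acquittal is prescribed, an objector who has followed the protocol has $y=y_*$ and $o\ge\kappa$, so \eqref{eq:net} is nonpositive.

Now consider any other juror $i$ who has followed the protocol. When conviction is prescribed, the final public log-odds are at least $-y_*+u(x)$. She therefore weakly prefers conviction if $y_i-\ell_i\ge y_*-u(x)$. This is clear if $\ell_i\le0$. If $\ell_i=s_i$, it holds because $-\tau_i>y_*$. The only remaining case is a member of the calibration reserve who has denied being a skeptic. She has $\ell_i=u(1)$ and $y_i\ge y_*+g$, so the inequality follows from the choice of $x_0$.

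\medskip\noindent\textbf{Part 2.}
If $o<\kappa$, all other jurors vote to convict whatever the member says. If $o>\kappa$, some other juror vetoes whatever she says. If $o=\kappa$, her objection leads the other $\kappa\ge1$ objectors to veto, while not objecting leaves the verdict to her. By \eqref{eq:net}, she then weakly prefers conviction, and she is indifferent exactly when she is a skeptic. \qed

\subsection{Proof of Lemma~\ref{lem:cal}}

Ask the members of the calibration reserve whether they are skeptics, and let $k=\lfloor dq_0\rfloor$. The mean log-likelihood ratio of an answer in state $0$ is negative. We can therefore fix $d$ so large that $k>dq_1$ and, for all $|L|\le H$, the new log-odds are at least $K$ if nobody says yes and at most $-K$ if exactly $k$ say yes.

Given constants $a_0,\xi>0$, stop at the first of these tallies with the probability that contributes $a_0$ to $\alpha$. Stop at the second with the probability that contributes $\xi a_0$ to $\beta$. Both probabilities are at most one for all $|L|\le H$ if $a_0$ is small. In all other cases, hold a closing poll. Then $(\alpha,\beta)=a_0(1,\xi)+O(\eta)$ and $r\le\eta$.

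By \eqref{eq:W}, the loss from saying yes minus the loss from saying no is
\[
a_0\Bigl(e^y\xi z-\frac1{1-q_0}\Bigr)+O(\eta),\qquad
z=\frac{k}{dq_1}-\frac{d-k}{d(1-q_1)}\in(0,e^{-s_{\min}}).
\]
For the skeptic, the leading term vanishes at
\[
\xi^*=\frac{e^{-y_*}}{z(1-q_0)}>e^{\tau_{\max}}.
\]
Choose $\xi=\xi_+$ strictly between $\max\{e^{\tau_{\max}},e^{-g}\xi^*\}$ and $\xi^*$. The skeptic then prefers yes, and every other type prefers no, by a constant margin. Hence (IC) holds.

The mirror image, which asks about type $(s_{\max},\tau_{\min})$, gives $(\alpha,\beta)=a_0(1,\xi_-)+O(\eta)$ for some $\xi_-<e^{\tau_{\min}}$. We take $d$ large enough and $a_0$ small enough for both constructions. An immediate closing poll gives $(\alpha,\beta)=O(\eta)$.

Let $V$ be the interior of the triangle with vertices $0$, $a_0(1,\xi_-)$, and $a_0(1,\xi_+)$. The values of the three continuations converge to these vertices, uniformly over $|L|\le H$. Lotteries over them therefore cover any compact subset of $V$ for large $n$. \qed

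\subsection{Proof of Proposition~\ref{prop:groups}}

Call a quantity \emph{negligible} if it is $O(n^{-a})$ for every $a$, uniformly over beliefs and group sizes.

Let $K_1=K+2|S|\sigma$. Steps 3 and 4 below require the number of speakers to be at least a constant $b_0$, which does not depend on $H$ or $d$. Given $b_0$, set
\[
H=2K_1+b_0\max\{D_0,D_1\}+|L_0|+\sigma,
\]
and take $d$ from Lemma~\ref{lem:cal}.

\subsubsection*{Step 1: The Induction Hypothesis}

Let $E_{J+1}=0$ and $E_j=E_{j+1}+b_jC-3B$. Define
\[
\varphi(L)=\min\{1,e^L\},\qquad\psi_j(L)=e^{\lambda L-E_j},\qquad
\chi(L)=\begin{cases}e^{-2B}\varphi(L)&\text{if }|L|\le2B,\\ \varphi(L)&\text{otherwise,}\end{cases}
\]
and $\rho_j=\min\{\chi,\psi_j\}$. A closing poll or a stop always achieves risk at most $\chi(L)$.

Say that $L$ is \emph{live at stage $j$} if $|L|\le H$ or $\psi_j(L)\le e^{-2B}\varphi(L)$. We prove two claims by backward induction on $j$.
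\begin{itemize}
\item[(A$_j$)] At every $L$, there is a stage-$j$ continuation with risk at most $\rho_j(L)$.
\item[(B$_j$)] There is a constant $c\ge0$ such that, at every $L$ that is live at stage $j$, there is a stage-$j$ continuation with $r/\varphi(L)$ negligible, with $\alpha\ge n^{-c}\varphi(L)$ if $L\le0$, and with $\beta\ge n^{-c}\varphi(L)$ if $L\ge0$. We call it a \emph{reversal}.
\end{itemize}
Both claims are invariant under mirror images. Since $\psi_1(L_0)=\bar\rho$, the proposition follows from (A$_1$).

At stage $J+1$, we have $\psi_{J+1}\ge\varphi$. Thus $\rho_{J+1}=\chi$, which gives (A$_{J+1}$), and only beliefs with $|L|\le H$ are live. At those beliefs, any fixed point of the triangle in Lemma~\ref{lem:cal} gives a reversal. This proves (B$_{J+1}$). Now assume (A$_{j+1}$) and (B$_{j+1}$).

\subsubsection*{Step 2: The Default Plan}

Suppose that $b\ge b_0$ members of group $j$, whose threshold is $\tau$, are asked for their signals at belief $L$. The \emph{default} after tally $k$ is the continuation given by (A$_{j+1}$). Let
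\[
R=\sum_k\PP_0(k)\rho_{j+1}(L_k)>0.
\]
Below, we replace the default with some probability at a few tallies. What remains of the default contributes at most $R$ to the risk and to $r$, and $O(R)$ to $W_0$ and $W_1$.

Since $\rho_{j+1}\le\psi_{j+1}$,
\begin{equation}\label{eq:R1}
R\le e^{-bC}\psi_{j+1}(L),\qquad\text{which equals }e^{-3B}\psi_j(L)\text{ if }b=b_j.
\end{equation}

We need a second bound. For $\mu\in[0,1]$, let $Z_\mu=e^{\mu L+b\Lambda(\mu)}$, so that
\begin{equation}\label{eq:change}
\PP_0(k)=Z_\mu e^{-\mu L_k}\PP_\mu(k).
\end{equation}
We claim that
\begin{equation}\label{eq:R2}
R/Z_\mu\text{ is negligible if }L+b\Lambda'(\mu)\text{ is live at stage }j+1.
\end{equation}
Indeed, $\varphi(L')\le e^{\mu L'}$ for all $L'$, so
\[
R/Z_\mu\le\EE_\mu\bigl[\rho_{j+1}(L_k)/\varphi(L_k)\bigr].
\]
The ratio $\rho_{j+1}/\varphi$ never exceeds one. Within distance $B$ of a live belief it is at most $e^{-B}$, because $H+B\le2B$ and $\log(\psi_{j+1}/\varphi)$ is $1$-Lipschitz. Under $\PP_\mu$, the mean of $L_k$ is $L+b\Lambda'(\mu)$. Hoeffding's inequality therefore gives
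\[
R/Z_\mu\le e^{-B}+2e^{-(\log n)^2/(2\sigma^2)}.
\]

\subsubsection*{Step 3: A Group That Can Move Beliefs Either Way}

\begin{lemma}\label{lem:mid}
If $|L+b\Lambda'(\mu)|\le K_1$ for some $\mu\in[0,1]$, there is a stage-$j$ continuation at $L$ with risk $O(nR)$.
\end{lemma}

\begin{proof}
Let $\theta$ be a large constant, take $b_0\ge\theta$, and put $\mu_\pm=\mu\pm\theta/b\in[-1,2]$. Choose tallies $k^\pm$ within distance $1$ of $bp_{\mu_\pm}$. On $[-1,2]$, the function $\Lambda''$ is bounded and bounded away from zero. For large $\theta$, we therefore have $L_{k^+}\ge K$ and $L_{k^-}\le-K$. For fixed $\theta$, both beliefs are bounded, and both tallies are within a constant distance of $bp_\mu$.

Let $\Delta=c_2R$ for a large constant $c_2$, and set
\[
a_+=\frac{\Delta e^{\Lambda(\mu_+)}}{\mu_+},\qquad
a_-=\frac{\Delta e^{\tau+\Lambda(\mu_-)}}{1-\mu_-}.
\]
Both denominators are at least $\theta/b$, so $a_\pm=O(b\Delta/\theta)$. Stop at $k^+$ with probability $a_+/\PP_0(k^+)$. Stop at $k^-$ with probability $a_-/(\PP_0(k^-)e^{L_{k^-}})$. Otherwise, use the default. By \eqref{eq:change} and (F1), both probabilities are $O(n^{|S|+1}R/Z_\mu)$. This is negligible by \eqref{eq:R2}, so the plan is feasible.

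By \eqref{eq:W},
\begin{align*}
W_0(z)&=a_+\frac{k^+_z}{bp_0(z)}+O(R)=\Delta\frac{e^{\mu_+z}}{\mu_+}+O(\Delta/\theta+R),\\
W_1(z)&=a_-\frac{k^-_z}{bp_1(z)}+O(R)=\Delta e^\tau\frac{e^{(\mu_--1)z}}{1-\mu_-}+O(\Delta/\theta+R).
\end{align*}
Up to additive constants, the leading terms are the functions in \eqref{eq:score} with $\mu_+$ and $\mu_-$, respectively, in place of $\mu$. Thus \eqref{eq:score} holds with errors
\[
\Delta\cdot O(1/\theta+\theta/b+1/c_2),
\]
where the implied constant does not depend on $\theta$, $b$, or $c_2$. Choose $\theta$ large, and then $b_0$ and $c_2$ large. Lemma~\ref{lem:score} gives truthful reporting a margin of $\delta_0c_2R$. Since $r\le R$, (IC) holds. The risk is at most $R+a_++a_-=O(nR)$.
\end{proof}

\subsubsection*{Step 4: A Group That Cannot Overturn the Evidence}

\begin{lemma}\label{lem:low}
There are constants $c_3$ and $c_4$ with the following property. Suppose that $L+bD_1\le-K_1$ and that every belief within distance $K_1$ of $L+bD_1$ is live at stage $j+1$. Then $R/e^L$ is negligible. For every $\Delta\in[c_3R,\,n^{-c_4}e^L]$, there is a stage-$j$ continuation at $L$ with
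\[
\alpha\ge\Delta,\qquad\alpha+\beta\le n^{c_4}\Delta,\qquad r\le R+\epsilon_n\Delta,
\]
where $\epsilon_n$ is negligible.
\end{lemma}

\begin{proof}
The first statement is \eqref{eq:R2} with $\mu=1$. For every $k\in\mathcal N_1$, the belief $L_k$ is within $2|S|\sigma$ of $L+bD_1$. It is therefore at most $-K$ and live at stage $j+1$. We modify the default in two ways.

\emph{A reversal generates $W_0$.} Fix $k^\circ\in\mathcal N_1$, and let $(\alpha^\circ,\beta^\circ,r^\circ)$ be the values of the reversal at $L_{k^\circ}$ given by (B$_{j+1}$). We have
\[
\alpha^\circ\ge n^{-c}e^{L_{k^\circ}}\ge n^{-c}\beta^\circ,
\]
and $r^\circ/\alpha^\circ$ is negligible. After tally $k^\circ$, play this reversal with probability
\[
\frac{\Delta}{\PP_0(k^\circ)\alpha^\circ}\le\frac{n^c\Delta}{e^L\PP_1(k^\circ)}.
\]
It contributes $\Delta$ to $\alpha$, some $\Delta'\le n^c\Delta$ to $\beta$, and a negligible multiple of $\Delta$ to $r$. Its contribution to $W_0(z)$ is
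\[
\Delta\frac{k^\circ_z}{bp_0(z)}=\Delta e^z+O(\Delta/b),
\]
and its contribution to $W_1(z)$ is $\Delta'k^\circ_z/(bp_1(z))$.

\emph{Stops correct $W_1$.} Define
\[
G(z)=-\Delta e^\tau z-\Delta'\frac{k^\circ_z}{bp_1(z)}+G_0,
\]
where the constant $G_0$ makes $\sum_zp_1(z)G(z)=0$. Then $G=O(n^c\Delta)$. Let $A=n^{c+2}\Delta$. The vector with coordinates $bp_1(z)(1+G(z)/A)$ has sum $b$ and is within distance $1$ of $bp_1$. By (F2), it equals $\sum_{k\in\mathcal N_1}w_kk$ for some probability weights $w_k$. After each $k\in\mathcal N_1$, stop with probability $Aw_k/(e^L\PP_1(k))$. These stops are acquittals. They contribute nothing to $W_0$, and they contribute exactly
\[
\sum_kAw_k\frac{k_z}{bp_1(z)}=A+G(z)
\]
to $W_1(z)$.

By (F1), the probability of leaving the default at any one tally is $O(n^{c+2+|S|}\Delta/e^L)$. This is below one if $c_4=c+3+|S|$. Altogether,
\[
W_0(z)=\Delta e^z+O(\Delta/b+R),\qquad W_1(z)=A+G_0-\Delta e^\tau z+O(R).
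\]
For large $b_0$ and $c_3$, Lemma~\ref{lem:score} applies with $\mu=1$. Since $r\le R+\epsilon_n\Delta$, the margin $\delta_0\Delta$ suffices for (IC). Finally, the risk is at most $R+\Delta+\Delta'+A\le n^{c_4}\Delta$.
\end{proof}

\subsubsection*{Step 5: Completing the Induction}

If $b_j<b_0$, we skip group $j$. In this case $\psi_{j+1}\le\psi_j$, so both claims carry over from stage $j+1$. Assume from now on that $b_j\ge b_0$.

The hypothesis of Lemma~\ref{lem:low} holds with $b=b_j$ whenever
\begin{equation}\label{eq:lowok}
L+b_jD_1\le-K_1\qquad\text{and}\qquad\psi_j(L)\le\varphi(L).
\end{equation}
To see this, note that the second inequality reads $(1-\lambda)L\ge-E_j$. By \eqref{eq:CD},
\[
(1-\lambda)(L+b_jD_1)\ge-E_j+b_jC=-E_{j+1}+3B.
\]
Every $L'$ within distance $K_1$ of $L+b_jD_1$ thus satisfies $L'\le0$ and $(1-\lambda)L'\ge-E_{j+1}+2B$. Such an $L'$ is live at stage $j+1$.

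\medskip\noindent\emph{Proof of} (A$_j$). Risk at most $\chi(L)\le\varphi(L)$ is always available. It therefore suffices to achieve risk at most $\psi_j(L)$ when $\psi_j(L)\le\varphi(L)$. Ask the whole group. If $L+b_jD_1\le-K_1$, then \eqref{eq:lowok} holds, and we apply Lemma~\ref{lem:low} with $\Delta=c_3R$. If $L-b_jD_0\ge K_1$, we apply its mirror image. Otherwise, the interval $[L-b_jD_0,\,L+b_jD_1]$ meets $[-K_1,K_1]$, and Lemma~\ref{lem:mid} applies. In each case, the risk is at most a fixed power of $n$ times $R$. By \eqref{eq:R1}, this is at most $\psi_j(L)$ for large $n$.

\medskip\noindent\emph{Proof of} (B$_j$). If $|L|\le H$, use the reversal from stage $J+1$. By taking mirror images, we may otherwise assume that $L<-H$. Since $L$ is live, $\psi_j(L)\le\varphi(L)$.

If $L+b_jD_1\le-K_1$, ask the whole group, so that \eqref{eq:lowok} holds. If not, ask only $b$ of its members, where $b<b_j$ is the largest integer with $L+bD_1\le-K_1$. The choice of $H$ gives $b\ge b_0$. Every belief within distance $K_1$ of $L+bD_1$ then has absolute value at most $2K_1+D_1\le H$, and so it is live.

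In both cases, apply Lemma~\ref{lem:low} with $\Delta=n^{-c_4}e^L$. The resulting continuation has $\alpha\ge n^{-c_4}\varphi(L)$, and $r/\varphi(L)$ is negligible. It is therefore a reversal.

The induction has only $J$ steps, so all constants are independent of $n$. \qed

\end{document}
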